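# Dynamical Polarizabilities of the Baryon Octet at Fourth Order with Decuplet Resonances in the Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spin-averaged Compton amplitude of all octet baryons through fourth order in the small-scale expansion of chiral perturbation theory, with decuplet resonances in the loops and physical mass splittings. It determines the dynamical electric and magnetic polarizabilities of every multipole order. All loops reduce to parameter integrals of elementary functions. The recoil correction is obtained mainly by differentiating the leading amplitude with respect to the mass splitting. Beyond the dipoles, the fourth-order loops do not involve baryon charges or magnetic moments. In the two-flavour theory the higher multipoles of the proton and neutron therefore coincide at all energies to this order.

## 1. Introduction

Chiral perturbation theory (CHPT) describes the low-energy response of a baryon to light in terms of its meson cloud and its lowest resonances. The dynamical polarizabilities [1,2] resolve this response by multipolarity and photon energy.

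Aleksejevs and Barkanova [3] computed the dynamical dipole polarizabilities of the SU(3) octet in relativistic CHPT at leading one-loop order. Their loops contain only octet baryons, and they named loops with resonances as the next goal. For hyperons, decuplet loops have been computed at leading order for static quantities [4–6].

More is known for the nucleon. The fourth order without the Δ(1232) was obtained in [7,8], and the third order with it in [9]. The analyses [10–12] add relativistic or selected higher-order terms. The most complete, by Thürmann et al. [12], is of order $\varepsilon^3+q^4$, so graphs with a Δ line enter only at third order. We know of no energy-dependent calculation complete at order $\varepsilon^4$ for any octet baryon.

Here we give that calculation for the electric and magnetic polarizabilities of the whole octet. The result is Eq. (25), with the multipole projection (27).

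Section 2 sets up the interaction. Sections 3–5 evaluate the leading loops, their recoil corrections and the remaining graphs. Section 6 presents the polarizabilities, Section 7 compares them with known limits, and Section 8 concludes.

## 2. Chiral Interaction

We use the small-scale expansion [9] with exact isospin. Photon energies, meson masses, baryon mass splittings and $e$ count as $O(\varepsilon)$. The target $B$ has mass $M$ and charge $Q$.

In the Breit frame both photons have energy $\nu$, and the baryon momenta are $\mathbf p'=-\mathbf p=\boldsymbol\kappa/2$. Here $\boldsymbol\kappa=\mathbf k-\mathbf k'$ and $t=-\boldsymbol\kappa^2$. We take $A_0=0$ and transverse polarizations, and omit the conjugation sign on $\boldsymbol\epsilon'$. With the Born terms removed, the spin-averaged amplitude is

$$T=\nu^2\left[\mathcal A(\nu,t)\rho_1+\mathcal B(\nu,t)\rho_2\right],\qquad \rho_1=\boldsymbol\epsilon'\!\cdot\boldsymbol\epsilon,\quad \rho_2=\mathbf s'\!\cdot\mathbf s, \tag{1}$$

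where $\mathbf s=\hat{\mathbf k}\times\boldsymbol\epsilon$. The normalization is $\mathcal A(0,0)=4\pi\alpha_{E1}$. We will need the identity

$$(\boldsymbol\epsilon\cdot\mathbf k')(\boldsymbol\epsilon'\!\cdot\mathbf k)=(\nu^2+t/2)\rho_1-\nu^2\rho_2 . \tag{2}$$

Crossing reverses the sign of $\nu$, and we write $\sum_\pm Y(\nu)=Y(\nu)+Y(-\nu)$.

Let $\phi$ annihilate a meson of mass $m$ and charge $q$. Set $\boldsymbol\Pi=-i\nabla-qe\mathbf A$ and $\hat E=i\partial_t$. On the space of octet and decuplet states $b$, the required Hamiltonian is

$$H=\Delta_b+\frac{(\mathbf p-Q_be\mathbf A)^2}{2M}-\boldsymbol\mu\cdot(\mathbf B-\mathbf v\times\mathbf E)+\Big\{i\mathbf X\cdot\Big(\boldsymbol\Pi-\mathbf v\hat E+\frac{\eta}{2M}[\hat E,\boldsymbol\Pi]\Big)\phi+{\rm h.c.}\Big\}. \tag{3}$$

Here $\Delta_b=M_b-M$, and $\mathbf v$ is the mean covariant velocity of the two baryons at a vertex. Boost invariance fixes the terms containing $\mathbf v$ [13]. The $\mathbf v\times\mathbf E$ term is needed only for transitions.

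The couplings are $\mathbf X_{nb}=g_{nb}\boldsymbol{\mathcal S}$ and $\boldsymbol\mu_{nb}=\mu_{nb}\boldsymbol{\mathcal S}$, with real $g_{nb}$ and $\mu_{nb}$. The spin operator $\boldsymbol{\mathcal S}$ is $\boldsymbol\sigma$ within the octet and the spin-3/2 generator within the decuplet. Between the multiplets it is the transition spin, with $S_iS_j^\dagger=\frac23\delta_{ij}-\frac i3\epsilon_{ijk}\sigma_k$.

The $g_{nb}$ are the matrix elements of

$$\frac{1}{\sqrt2F_\pi}\Big[D\,{\rm tr}\,B^\dagger\{\Phi,B\}+F\,{\rm tr}\,B^\dagger[\Phi,B]+\mathcal C\big(\epsilon^{klm}T^\dagger_{ijk}\Phi^i_lB^j_m+{\rm h.c.}\big)+\mathcal H\,T^\dagger_{ijk}\Phi^i_lT^{ljk}\Big], \tag{4}$$

with $\Phi^1_2=\pi^+$, $B^1_3=p$ and $T^{111}=\Delta^{++}$. The $\mu_{nb}$ have the same form, with the quark charge matrix in place of $\Phi$ and four magnetic couplings.

Parity allows two second-order one-meson operators besides the boost term, namely $\hat E\boldsymbol\Pi\phi$ and $[\hat E,\boldsymbol\Pi]\phi$. The baryon equations of motion absorb the first into $g_{nb}$ and the contact terms below. The second is excluded within the octet by SU(3) and time reversal. Thus $\eta=0$ for octet loops, and $\eta$ is a single constant for decuplet loops.

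Two-meson vertices that are odd under $\phi\leftrightarrow\phi^\dagger$ drop out. A loop closed on such a vertex vanishes for two photons by charge conjugation. For one real photon it has no spin-independent part. The even, spin-independent vertices are

$$\mathcal L=B^\dagger B\left(c_0|\phi|^2+c_E|\partial_t\phi|^2+c_p|\boldsymbol\Pi\phi|^2\right), \tag{5}$$

with one set of constants for $\pi^\pm$ and one for $K^\pm$. The same constants govern meson–baryon scattering.

A graph with $n$ loops, lowest-order mesonic vertices and baryon vertices of orders $d_v$ has order $1+2n+\sum_v(d_v-1)$. Through $\varepsilon^4$ we therefore need tree graphs, the leading one-loop graphs, and one-loop graphs with a single second-order vertex from (3) or (5). The anomalous $\pi^0$ and $\eta$-meson poles have no spin-averaged part.

**Table 1.** Values of $2F_\pi^2g_{Bb}^2$ for the charged-meson channels. They agree with those of [5].

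| $B$ | Octet channels | Decuplet channels, in units of $\mathcal C^2$ |
|---|---|---|
| $p$ | $n\pi^+$: $(D+F)^2$; $\Lambda K^+$: $\frac16(D+3F)^2$; $\Sigma^0K^+$: $\frac12(D-F)^2$ | $\Delta^{++}\pi^-$: 1; $\Delta^0\pi^+$: $\frac13$; $\Sigma^{*0}K^+$: $\frac16$ |
| $n$ | $p\pi^-$: $(D+F)^2$; $\Sigma^-K^+$: $(D-F)^2$ | $\Delta^-\pi^+$: 1; $\Delta^+\pi^-$: $\frac13$; $\Sigma^{*-}K^+$: $\frac13$ |
| $\Lambda$ | $\Sigma^\mp\pi^\pm$: $\frac23D^2$; $pK^-$: $\frac16(D+3F)^2$; $\Xi^-K^+$: $\frac16(D-3F)^2$ | $\Sigma^{*\mp}\pi^\pm$: $\frac12$; $\Xi^{*-}K^+$: $\frac12$ |
| $\Sigma^+$ | $\Lambda\pi^+$: $\frac23D^2$; $\Sigma^0\pi^+$: $2F^2$; $\Xi^0K^+$: $(D+F)^2$ | $\Sigma^{*0}\pi^+$: $\frac16$; $\Delta^{++}K^-$: 1; $\Xi^{*0}K^+$: $\frac13$ |
| $\Sigma^0$ | $\Sigma^\mp\pi^\pm$: $2F^2$; $pK^-$: $\frac12(D-F)^2$; $\Xi^-K^+$: $\frac12(D+F)^2$ | $\Sigma^{*\mp}\pi^\pm$: $\frac16$; $\Delta^+K^-$: $\frac23$; $\Xi^{*-}K^+$: $\frac16$ |
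| $\Sigma^-$ | $\Lambda\pi^-$: $\frac23D^2$; $\Sigma^0\pi^-$: $2F^2$; $nK^-$: $(D-F)^2$ | $\Sigma^{*0}\pi^-$: $\frac16$; $\Delta^0K^-$: $\frac13$ |
| $\Xi^0$ | $\Xi^-\pi^+$: $(D-F)^2$; $\Sigma^+K^-$: $(D+F)^2$ | $\Xi^{*-}\pi^+$: $\frac13$; $\Sigma^{*+}K^-$: $\frac13$; $\Omega^-K^+$: 1 |
| $\Xi^-$ | $\Xi^0\pi^-$: $(D-F)^2$; $\Lambda K^-$: $\frac16(D-3F)^2$; $\Sigma^0K^-$: $\frac12(D+F)^2$ | $\Xi^{*0}\pi^-$: $\frac13$; $\Sigma^{*0}K^-$: $\frac16$ |

## 3. Meson Loops at Leading Order

The spin average replaces $X_iX_j^\dagger$ by $\gamma\,\delta_{ij}$, where $\gamma=\xi_bg_{Bb}^2$. The weight $\xi_b$ is 1 for the octet and $2/3$ for the decuplet. One calculation therefore covers both multiplets.

In Sections 3 and 4 we consider one channel with splitting $\Delta$ and suppress the factor $e^2\gamma$. Let $E$ be the energy lost by the baryon when it emits the meson. In dimensional regularization, define

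$$\int Y=\int_{-i\infty}^{i\infty}\frac{dE}{2\pi i}\int\frac{d^3l}{(2\pi)^3}\,Y,\qquad \langle Y\rangle=\int\frac{Y}{\Delta+E}.$$

The basic function is

$$J(\Delta)=\Big\langle\frac1{\mathbf l^2+m^2-E^2}\Big\rangle=\frac{\Delta(\ell-1)+\delta\,h}{4\pi^2},\qquad h=\frac{\arccos(\Delta/m)}{\sqrt{m^2-\Delta^2}}. \tag{6}$$

Here $\delta=\Delta^2-m^2$ and $\ell=\ln(m/\lambda)+\frac12$, with the subtraction scheme of [7] at scale $\lambda$. The function is analytic for $\Delta>-m$ and is continued below that point with $\Delta\to\Delta-i0$.

Let $A=\int(\mathbf l^2+m^2-E^2)^{-1}$, and let a subscript $n$ on $J$ or $A$ denote $(-\partial/\partial m^2)^n$. Then

$$J_1=\frac{h}{8\pi^2},\qquad A_1=-\frac{\ell}{8\pi^2},\qquad A_2=\frac1{16\pi^2m^2}.$$

Primes on $J$ and $h$ denote $\partial_\Delta$. We also define

$$j(\nu)=J(\Delta-\nu)-J(\Delta),\qquad \bar j(\nu)=\int_0^1du\,j(u\nu),\qquad \bar J=J+\bar j. \tag{7}$$

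The meson momenta are $\mathbf l_1=\mathbf l-\mathbf k$, $\mathbf l$ and $\mathbf l_2=\mathbf l-\mathbf k'$. Their inverse propagators are

$$D_{1,2}=\mathbf l_{1,2}^2+m^2-E^2,\qquad D_0=\mathbf l^2+m^2-(E+\nu)^2 .$$

Denote by $G$ the two-photon part of the meson propagator. Denote by $K$ the same quantity with a factor $\Pi_i$ at each end. They are

$$\begin{aligned}
G&=\Big[\frac{4\,\boldsymbol\epsilon\cdot\mathbf l\;\boldsymbol\epsilon'\!\cdot\mathbf l}{D_0D_1D_2}+\text{crossed}\Big]-\frac{2\rho_1}{D_1D_2},\\
K&=\Big[\frac{\mathbf V_2\cdot\mathbf V_1}{D_0}+\text{crossed}\Big]-\frac{2\rho_1\,\mathbf l_1\cdot\mathbf l_2}{D_1D_2},
\end{aligned}\tag{8}$$

with $\mathbf V_1=2\mathbf l_1(\boldsymbol\epsilon\cdot\mathbf l)/D_1-\boldsymbol\epsilon$ and $\mathbf V_2=2\mathbf l_2(\boldsymbol\epsilon'\!\cdot\mathbf l)/D_2-\boldsymbol\epsilon'$.

Substituting $\mathbf l_1\cdot\mathbf l_2=w_E+\frac12(D_1+D_2)$, where $w_E=E^2-m^2+t/2$, gives

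$$K=w_EG+\Big[\frac1{D_0}\Big(\rho_1+\frac{2\,\boldsymbol\epsilon'\!\cdot\mathbf k\;\boldsymbol\epsilon\cdot\mathbf l}{D_1}+\frac{2\,\boldsymbol\epsilon\cdot\mathbf k'\;\boldsymbol\epsilon'\!\cdot\mathbf l}{D_2}\Big)+\text{crossed}\Big]-\frac{\rho_1}{D_1}-\frac{\rho_1}{D_2}. \tag{9}$$

The two terms linear in $\mathbf l$ integrate to zero by transversality.

To integrate $G$ against a weight $f(E)$, assign Feynman parameters $x$, $y$ and $u=1-x-y$ to $D_1$, $D_2$ and $D_0$. Define

$$f_n(\chi,m^2)=(-\partial/\partial m^2)^n\int\frac{f(E+\chi)}{\mathbf l^2+m^2-E^2},\qquad f_n'=\partial_\chi f_n .$$

After the shift $\mathbf l=\mathbf r+x\mathbf k+y\mathbf k'$, the direct term of $G$ gives

$$\int dx\,dy\,\big[2f_1\rho_1+4xyf_2\,(\boldsymbol\epsilon\cdot\mathbf k')(\boldsymbol\epsilon'\!\cdot\mathbf k)\big].$$

The integral runs over $x,y\ge0$, $x+y\le1$, and the arguments of $f_n$ are $(-u\nu,\;m^2-xyt)$.

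Half of the seagull term is $-\rho_1\int dx\,f_1|_{u=0}$. The divergence theorem on the same triangle gives

$$\int dx\,f_1\big|_{u=0}=\int dx\,dy\,(2+x\partial_x+y\partial_y)f_1=\int dx\,dy\,\big[2f_1+\nu(1-u)f_1'+2xyt\,f_2\big].$$

Combining these with (2), we find

$$\int f(E)\,G=\sum_\pm\int dx\,dy\,\big[-\nu(1-u)f_1'\,\rho_1+4xy\,\nu^2f_2\,(\rho_1-\rho_2)\big]. \tag{10}$$

This vanishes when $f$ is odd.

For $f=1/(\Delta+E)$, Eq. (10) becomes

$$S\equiv\langle G\rangle=\sum_\pm\int dx\,dy\,\big[-\nu(1-u)J_1'\,\rho_1+4xy\,\nu^2J_2\,(\rho_1-\rho_2)\big], \tag{11}$$

with $J_n$ evaluated at $(\Delta-u\nu,\;m^2-xyt)$. The weights $f=1$ and $f=E^2$, together with (9), give

$$\begin{aligned}
U_0&\equiv\int G=8\nu^2(\rho_1-\rho_2)\int dx\,dy\;xyA_2,\\
U_E&\equiv\int E^2G=4\nu^2\int dx\,dy\,\big[u(1-u)A_1\rho_1+xy(2u^2\nu^2A_2-A_1)(\rho_1-\rho_2)\big],\\
U_p&\equiv\int K=U_E+(t/2-m^2)U_0 ,
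\end{aligned}\tag{12}$$

with $A_n$ evaluated at $m^2-xyt$.

Finally, set $w=\delta+t/2$ and use $w_E/(\Delta+E)=w/(\Delta+E)+E-\Delta$. The leading amplitude is

$$T_0=\langle K\rangle=wS-\Delta U_0+\rho_1\sum_\pm j(\nu). \tag{13}$$

## 4. Recoil Corrections

The spin-independent $1/M$ terms in (3) give four contributions. We quote each multiplied by $M$.

The symbol $\doteq$ means equality under the integral with any weight depending only on $E$. For two propagators joined by one photon, the Feynman shift gives

$$\frac{r_ir_j}{D_0D_{1,2}}\doteq\frac{\delta_{ij}}{2\bar D},\qquad \frac1{\bar D}\equiv\int_0^1\frac{du}{\mathbf r^2+m^2-(E+u\nu)^2},\qquad \Big\langle\frac1{\bar D}\Big\rangle=\bar J .$$

**Kinetic energy.** Since $(\mathbf p-\mathbf l_1)^2-\mathbf p^2=\mathbf l_1\cdot\mathbf l_2$, this insertion gives $\frac12\partial_\Delta\langle\mathbf l_1\cdot\mathbf l_2\,K\rangle$. The integrals of $D_1K$ and $D_2K$ are equal by symmetry. We therefore need only $\langle w_EK\rangle=wT_0-\Delta U_p$ and $\langle D_1K\rangle$.

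Multiply (9) by $D_1$ and use

$$D_1=D_2-2\,\mathbf l\cdot\boldsymbol\kappa=D_0-2\,\mathbf l\cdot\mathbf k+2\nu(E+\nu).$$

Dropping scaleless integrals leaves

$$D_1K\doteq\sum_\pm\Big\{\frac{2w_E\rho_1-2(\boldsymbol\epsilon\cdot\mathbf k')(\boldsymbol\epsilon'\!\cdot\mathbf k)}{\bar D}+\frac{2\nu(E+\nu)\rho_1}{D_0}-\frac{(E^2-m^2)\rho_1}{D_1}\Big\}. \tag{14}$$

By (2), the explicit $t$ dependence cancels, and

$$\tfrac12\langle D_1K\rangle=\rho_1(\delta J-\Delta A)+\sum_\pm\big\{\rho_1[\delta\,\bar j+\nu(\nu-\Delta)J(\Delta-\nu)]-\nu^2(\rho_1-\rho_2)\bar J\big\}.$$

Now use $\partial_\Delta\bar J=-j/\nu$ and define $Z=\partial_\Delta(\delta J-\Delta A)$. The kinetic contribution is

$$\Delta T_0+\frac w2\partial_\Delta T_0-\frac{U_p}2+Z\rho_1+\sum_\pm\Big\{\rho_1\Big[\nu(\nu-\Delta)J'(\Delta-\nu)+2\Delta\bar j-\delta\Big(\frac j\nu+J'\Big)\Big]-\nu j\rho_2\Big\}. \tag{15}$$

**Meson vertices.** Conservation of covariant momentum turns the absorption vertex in (3) into

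$$\Big(1+\frac{\hat E}{2M}\Big)\boldsymbol\Pi-\frac{(\mathbf p'-Qe\mathbf A)\hat E}{M}-\frac{1-\eta}{2M}[\hat E,\boldsymbol\Pi]. \tag{16}$$

The emission vertex is its adjoint, with $\mathbf p$ in place of $\mathbf p'$.

The two factors $\hat E/2M$ give $\langle EK\rangle=-\Delta T_0+U_p$. The terms containing $\mathbf p$ and $\mathbf p'$ give

$$-\langle E(\mathbf p'\!\cdot\mathbf l_1+\mathbf p\cdot\mathbf l_2)G\rangle=-\frac t2\langle EG\rangle=\frac t2(\Delta S-U_0).$$

Their counterparts with a photon in the other vertex vanish by transversality.

The remaining terms of (16) supply one photon themselves, with the factor $\boldsymbol\epsilon'[Q(E+\nu)-\frac12(1-\eta)q\nu]$. This is contracted with $q\mathbf V_1/D_0$, for which

$$\langle\mathbf V_1/D_0\rangle=\boldsymbol\epsilon\,(\bar j-j),\qquad \int\mathbf V_1/D_0=0.$$

The second relation allows us to replace $E$ by $-\Delta$. The two vertices contribute equally, so the total vertex correction is

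$$-\Delta T_0+U_p+\frac t2(\Delta S-U_0)+\rho_1\sum_\pm\big[2qQ(\nu-\Delta)-(1-\eta)\nu\big](\bar j-j). \tag{17}$$

**Convection current.** Here one photon couples to a baryon. The other enters through

$$K_{ij}=q\Big[\frac{2l_il_{1j}\,\boldsymbol\epsilon\cdot\mathbf l}{D_0D_1}-\frac{l_i\epsilon_j}{D_0}-\frac{\epsilon_il_{1j}}{D_1}\Big]\doteq q\int_0^1du\,\frac{(1-u)k_i\epsilon_j-u\,\epsilon_ik_j}{\mathbf r^2+m^2-(E+u\nu)^2}. \tag{18}$$

The trace integrates to zero, so graphs with the convection current on an external leg vanish in the spin average.

On the internal baryon only the part $-(Q-q)\,\boldsymbol\epsilon'\!\cdot\mathbf l$ of the current survives, for the same reason. It multiplies the unintegrated trace

$$K_{ii}=\frac{2q\,\boldsymbol\epsilon\cdot\mathbf l\,[E(E+\nu)-m^2]}{D_0D_1}$$

and the baryon propagators $1/[(\Delta+E)(\Delta+E+\nu)]$. Partial fractions give $-q(Q-q)\rho_1[A+\sum_\pm(\delta/\nu-\Delta)\bar J]$. The crossed graph doubles this, giving

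$$2q(Q-q)\rho_1\Big\{Z-\sum_\pm\Big[\delta\Big(\frac{\bar j}\nu+\frac{J'}2\Big)-\Delta\bar j\Big]\Big\}. \tag{19}$$

**Thomson vertex.** The internal seagull and wave-function renormalization give $[(Q-q)^2-Q^2]Z\rho_1$. This is zero for neutral mesons, which enter no other graph at this order.

The coefficients of $Z$ add to $q^2+2q(Q-q)+(Q-q)^2-Q^2=0$, as the Thomson theorem requires. Adding the remaining terms of (15), (17) and (19), we obtain the recoil amplitude $T_1$:

$$MT_1=\frac w2\,\partial_\Delta T_0+\frac t2(\Delta S-U_0)+\frac{U_p}2+\sum_\pm\big[\Omega(\nu)\rho_1-\nu j(\nu)\rho_2\big], \tag{20}$$

$$\begin{aligned}
\Omega(\nu)={}&\nu(\nu-\Delta)J'(\Delta-\nu)+\frac\delta\nu(2\bar j-j)+(1-\eta)\nu(j-\bar j)\\
&+2qQ\Big[\nu\bar j-(\nu-\Delta)j-\delta\Big(\frac{\bar j}\nu+\frac{J'}2\Big)\Big].
\end{aligned}\tag{21}$$

## 5. Magnetic and Contact Contributions

The remaining sunset graphs contain one factor $-\boldsymbol\mu\cdot\mathbf B$ and the kernel (18). The symmetric part of (18) has rank two, so it cannot combine with $\boldsymbol\mu$ into a spin-independent operator. The antisymmetric part is $-\frac i2q\,\epsilon_{ijk}B_k/\bar D$.

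The spin average then produces $\nu^2\rho_2$ times

$$\tau_{nb}=-\frac i{12}\epsilon_{ijk}\,{\rm tr}\big[\mathcal S_i^{Bn}\mathcal S_j^{nb}\mathcal S_k^{bB}\big]=1,\quad-\frac13,\quad\frac56 , \tag{22}$$

according to whether neither, one or both of $n,b$ belong to the decuplet. The first two values follow from the product rules for $\boldsymbol\sigma$ and $\mathbf S$. The third also uses the commutator of the spin generator with the vector $\mathbf S^\dagger$.

Write $\bar J_b$ for $\bar J$ at $\Delta=\Delta_b$. The magnetic vertex can stand after, before or inside the loop. These placements give, respectively,

$$\frac{\bar J_b(\nu)}{\Delta_n-\nu},\qquad\frac{\bar J_b(-\nu)}{\Delta_n+\nu},\qquad-\frac{\bar J_b(\nu)-\bar J_n(-\nu)}{\Delta_n-\Delta_b+\nu}.$$

The last sign comes from interchanging two spin operators in (22). Adding the crossed graphs and using the symmetry $n\leftrightarrow b$ of the third placement, we find

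$$T_{\rm mag}=2e\nu^2\rho_2\sum_\pm\sum_{\phi,n,b}q\,\tau_{nb}\,g_{Bb}\,\bar J_b(\nu)\Big[\frac{\mu_{Bn}\,g_{nb}}{\Delta_n-\nu}-\frac{g_{Bn}\,\mu_{nb}}{\Delta_n-\Delta_b+\nu}\Big]. \tag{23}$$

Here $\phi$ runs over $\pi^\pm,K^\pm$, and $n,b$ run over both multiplets. The pole with $n=B$ cancels under crossing, and the poles of the second term cancel in the sum. No further Born subtraction is needed, because the loop correction to the magnetic moment enters the spin-averaged Born amplitude only at fifth order.

At tree level the target can pass through a state $n\ne B$, including the $\Sigma^0$ for a $\Lambda$ target and conversely. In the direct graph the vertex velocities are $\mathbf k'/2M$ and $\mathbf k/2M$. The kinetic energy adds $\mathbf k\cdot\mathbf k'/2M$ to the denominator. Hence

$$T_{\rm pole}=\nu^2\sum_{n\ne B}\xi_n\mu_{Bn}^2\sum_\pm\frac{\rho_2-(\nu/M)\rho_1}{\Delta_n-\nu+(\nu^2+t/2)/2M}. \tag{24}$$

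Two third-order transition operators remain. The electric quadrupole does not interfere with $\boldsymbol\mu$ in the spin average. The operator containing $\partial_t\mathbf B$ only shifts $\mu_{Bn}$ and the local constant $\beta_c$ below.

Finally, loops closed on the vertices (5) give $U_0$, $U_E$ and $U_p$ directly. The fourth-order two-photon operators give two constants, $\alpha_c$ and $\beta_c$.

## 6. Dynamical Polarizabilities of Baryons

The complete spin-averaged non-Born amplitude through order $\varepsilon^4$ is

$$\boxed{\begin{aligned}
T={}&e^2\sum_{\rm channels}\gamma\,(T_0+T_1)+e^2\sum_{\pi,K}(c_0U_0+c_EU_E+c_pU_p)\\
&+T_{\rm mag}+T_{\rm pole}+4\pi\nu^2(\alpha_c\rho_1+\beta_c\rho_2).
\end{aligned}}\tag{25}$$

The channels are listed in Table 1, and the terms are given in (12), (13), (20), (23) and (24).

The divergence of $J$ is proportional to $\Delta$, and that of $A_1$ is constant. Inserting these into (25) produces only multiples of $\nu^2\rho_1$, $\nu^2\rho_2$ and the leading pole terms. They are absorbed by $\alpha_c$, $\beta_c$ and $\mu_{Bn}$. The finite terms that depend on how the spin algebra is continued away from three dimensions are absorbed in the same way.

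Dynamical polarizabilities are defined in the centre-of-mass frame, with photon energy $\omega$ and $z=\cos\theta$. There the Breit frame has velocity $-(\mathbf k+\mathbf k')/2M$, so

$$\nu=\omega+\frac{\omega^2(1+z)}{2M},\qquad t=-2\omega^2(1-z).$$

The boost adds $(\omega^3/M)(\rho_1+\rho_2)$ to each of the field products $\omega^2\rho_1$ and $\omega^2\rho_2$. Wigner rotations begin at $1/M^2$.

The usual structure functions $R_1,R_2$ [2,3] include a factor $M/4\pi W$, where $W=M+\omega+\dots$ is the total energy. To our order they are

$$R_1\pm R_2=\frac{\omega^2}{4\pi}\Big(1\pm\frac\omega M\Big)(\mathcal A\pm\mathcal B). \tag{26}$$

In terms of the Compton multipoles, define

$$\alpha_{EL}=\frac{N_L}{\omega^{2L}}\big[(L+1)f_{EE}^{L+}+Lf_{EE}^{L-}\big],\qquad N_L=[L(2L-1)!!]^2,$$

and likewise $\beta_{ML}$. This is the normalization of [2] for $L=1,2$.

In the multipole series (2.4)–(2.5) of [2], the angular factor of $R_1\pm R_2$ is $LP_L'+P_{L-1}''\mp P_L''=\frac12L(L+1)\varphi_L^\pm$. Here $\varphi_L^+=P^{(0,2)}_{L-1}$ and $\varphi_L^-=P^{(2,0)}_{L-1}$ are Jacobi polynomials, with squared norm $8/(2L+1)$. Orthogonality gives, for every $L\ge1$,

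$$\boxed{\alpha_{EL}(\omega)\pm\beta_{ML}(\omega)=\frac{(2L+1)N_L\,(1\pm\omega/M)}{16\pi L(L+1)\,\omega^{2L-2}}\int_{-1}^1dz\,(1\pm z)^2\varphi^\pm_L(z)\,(\mathcal A\pm\mathcal B).}\tag{27}$$

Three consequences hold through order $\varepsilon^4$.

1. **The two-photon counterterms affect only the static dipoles.** The energy dependence of $\alpha_{E1}$ and $\beta_{M1}$, and all multipoles with $L\ge2$, are determined by couplings that occur in other processes.

2. **For $L\ge2$ the loops are independent of $Q$, $\eta$ and all magnetic couplings.** These parameters enter the loops only through fourth-order terms with $t$-independent coefficients, which project onto $L=1$. In the two-flavour theory the proton and neutron have equal summed strengths $\gamma$, contact couplings and Δ transition moments. Hence $\alpha^p_{EL}(\omega)=\alpha^n_{EL}(\omega)$ and $\beta^p_{ML}(\omega)=\beta^n_{ML}(\omega)$ for all $L\ge2$. With three flavours, only kaon loops break these equalities.

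3. **The difference $(\mathcal A+\mathcal B)(\nu,t)-(\mathcal A+\mathcal B)(0,t)$ contains none of $c_0,c_E,c_p,\alpha_c,\beta_c$.** This follows from (12), since the structure $\rho_1-\rho_2$ does not contribute to $\mathcal A+\mathcal B$.

All static limits are elementary. As $\omega\to0$, Eq. (27) makes $\alpha_{EL}$ equal to $(2L)!/8\pi$ times the coefficient of $t^{L-1}$ in $\mathcal A(0,t)$. The same relation connects $\beta_{ML}$ with $\mathcal B$. The coefficients follow by expanding (10) and integrating over the triangle:

$$\lim_{\nu\to0}\frac1{\nu^2}\int fG=\sum_{L\ge1}\frac{4\,L!\;t^{L-1}}{(2L+2)!}\big[f_L''\,\rho_1+2Lf_{L+1}(\rho_1-\rho_2)\big]_{\chi=0}. \tag{28}$$

## 7. Comparison with Known Limits

**Static dipoles.** Using $J'=(\ell+\Delta h)/4\pi^2$ and $\delta h'=1-\Delta h$, we find

$$\sum_\pm\Omega=\nu^2\Big[(1+\eta+2qQ)J'+(1+qQ)\Big(\frac32\Delta J''+\frac1{12\pi^2}\Big)\Big]+O(\nu^4).$$

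In units of $e^2\gamma/192\pi^3$, the amplitude $T_0+T_1$ of one channel then contributes

$$\begin{aligned}
\alpha_{E1}:\quad&10h+9\Delta h'+\frac1M\Big[13+4qQ+\Big(\frac{23}2+12\eta+24qQ\Big)(\ell+\Delta h)+\Big(\frac92+18qQ\Big)\Delta(h+\Delta h')\Big],\\
\beta_{M1}:\quad&h+\frac1M\Big[1+\frac{47}2(\ell+\Delta h)\Big].
\end{aligned}\tag{29}$$

The leading terms are the known nucleon and Δ loops [4,9].

For the nucleon without the Δ, the standard Lagrangian [7] corresponds to $\gamma=g_A^2/2F_\pi^2$ and

$$c_0=-\frac{4c_1m^2}{F_\pi^2},\qquad c_E=\frac{2(c_2+c_3)}{F_\pi^2}-\frac{\gamma}{2M},\qquad c_p=-\frac{2c_3}{F_\pi^2}.$$

Adding (23) and the contact loops, the fourth-order terms proportional to $g_A^2$ are, in units of $e^2g_A^2/384\pi^3F_\pi^2M$,

$$\alpha_p:\ 17+36\ell,\qquad\alpha_n:\ 13+12\ell,\qquad\beta_{p,n}:\ 1+24\ell\pm12(1+\kappa_s)\ell .$$

Here $\kappa_s$ is the isoscalar anomalous moment. The $c_i$ contribute

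$$\frac{e^2}{192\pi^3F_\pi^2}\big[\mp(4c_1-2c_3)-2c_2\ell\big]$$

to $\alpha$ and $\beta$, respectively. These expressions reproduce every logarithm and constant in Eqs. (7)–(9) of [7].

**Quadrupoles.** For $\Delta=0$ at leading order, Eq. (28) gives $\alpha_{E2}=\frac{42}5\beta_{M1}/m^2$ and $\beta_{M2}=-\frac{18}5\beta_{M1}/m^2$, as in [14].

**Thresholds.** Unitarity tests the recoil terms at finite energy and arbitrary $\Delta$. Take $t=0$ and $\rho_1=\rho_2=1$, and let $k_\phi^2=(\nu-\Delta)^2-m^2$. In this case

$$S=\sum_\pm\Big[2\int_0^1du\,(1-u)J_1(\Delta-u\nu)-J_1(\Delta)\Big].$$

Just above threshold, ${\rm Im}\,j=k_\phi/4\pi$, ${\rm Im}\,S\simeq k_\phi^3/12\pi\nu^2m^2$ and ${\rm Im}\,\bar j=O(k_\phi^3)$. With $\zeta=[\delta/2+\nu(\nu-\Delta)]/M$, Eqs. (13) and (20) give

$$4\pi\,{\rm Im}(T_0+T_1)=k_\phi+\frac{\delta\,k_\phi^3}{3\nu^2m^2}-\frac{(\nu-\Delta)\zeta}{k_\phi}-\frac{k_\phi}M\Big[\frac\delta{2m}+2qQm+\eta\nu\Big]+\dots$$

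Relativistic kinematics gives the centre-of-mass meson energy as $\nu-\Delta-\zeta+O(1/M^2)$. In terms of the corresponding momentum $k_*$, the singular term and the term $\delta/2m$ are absorbed, leaving

$${\rm Im}(T_0+T_1)=\frac{k_*}{4\pi}\Big[1-\frac{2qQm+\eta\nu}M\Big]+O(k_*^3). \tag{30}$$

This can be checked independently of the loop calculation. At threshold only the contact term of (3) contributes to photoproduction, with relative amplitude $1-[(2qQ-1)m+\eta\nu]/2M$. Its square, multiplied by the phase-space factor $1-m/M$, is the bracket in (30).

For example, recoil lowers the strength of the $\Lambda\pi^\pm$ cusp of the $\Sigma^\pm$ by $2m_\pi/M_\Sigma\approx23\%$. Octet-channel cusps of neutral baryons receive no such correction.

## 8. Conclusions

Equations (25) and (27) give the dynamical electric and magnetic polarizabilities of all eight octet baryons, for every multipole, complete through order $\varepsilon^4$. They supply the resonance loops missing from [3] and extend the hyperon calculation by one order. For the nucleon they add the fourth-order graphs with Δ lines that are absent from [12].

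The result is an expansion in $1/M$, and it omits the terms of fifth and higher order that a relativistic one-loop calculation partly resums. Close to a threshold, the shift $\zeta$ should be kept inside the loop function. Close to a decuplet pole, the width must be included. We have not treated spin polarizabilities or fitted the low-energy constants. The rate of convergence for kaon loops also remains to be assessed. Hyperon photoproduction data and lattice calculations could test the energy dependence obtained here and determine the remaining constants.
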